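\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{An elementary proof of Morse-Novikov vanishing\\ under almost nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
X.~Chen proved that a closed manifold of almost nonnegative sectional curvature has no Morse-Novikov cohomology with respect to any nonexact closed one form. His proof depends on the nilpotency theorem of Kapovitch, Petrunin and Tuschmann, and through it on collapsing theory. We give a direct proof, based on one explicit function on the maximal free abelian cover. Curvature enters only through the second variation formula.
\end{abstract}

\section{Introduction}

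All manifolds in this paper are connected. A real closed one form $\theta$ on a manifold $M^n$ deforms the exterior derivative to the differential $d_\theta=d+\theta\wedge$. The cohomology $H^*(M,\theta)$ of $(\Omega^*(M),d_\theta)$ is known as Morse-Novikov cohomology. It agrees with de Rham cohomology when $\theta$ is exact.

Write $D(g)$ for the diameter of a metric $g$. A closed manifold has \emph{almost nonnegative sectional curvature} if it carries metrics $g_1,g_2,\dots$ with
$$\sec(g_i)\geq-\frac1i,\qquad D(g_i)\leq1.$$
Gromov \cite{Gr} bounded the Betti numbers of these manifolds in terms of $n$. For nonexact $\theta$, Chen \cite[Theorem 1.1]{C} obtained the following vanishing theorem, which we reprove here.

\begin{thm}\label{main}
If $M^n$ is closed and has almost nonnegative sectional curvature, then $H^p(M,\theta)=0$ for every $p\geq0$ and every nonzero class $[\theta]\in H^1_{dR}(M)$.
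\end{thm}

The proof in \cite{C} begins with the theorem of Kapovitch, Petrunin and Tuschmann \cite{KPT} that a finite cover of $M$ is a nilpotent space. That theorem uses Yamaguchi's fibration theorem \cite{Y}, the theorem of Fukaya and Yamaguchi that $\pi_1(M)$ is almost nilpotent \cite{FY}, and Gromov-Hausdorff limits of the universal cover. Chen then applies the Cartan-Leray spectral sequence and a vanishing theorem for the twisted homology of nilpotent groups. Our proof needs none of these results.

Put $\Gamma=H_1(M,\mathbb Z)/\mathrm{torsion}$, and let $\pi:N\to M$ be the corresponding cover, with deck group $\Gamma$. We derive Theorem \ref{main} from an estimate for a single metric.

\begin{thm}\label{eig}
Let $(M^n,g)$ be closed, with $D(g)\leq1$ and $\sec(g)\geq-\varepsilon^2$, where $0<\varepsilon\leq1/500$. Then $H_*(N,\mathbb Z)$ is a finitely generated abelian group. Moreover, $\Gamma$ has a finite generating set $S=-S$ such that every eigenvalue $\mu$ of every $s\in S$ on $H_p(N,\mathbb C)$ satisfies
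$$|\mu|\leq e^{8000p\varepsilon}.$$
\end{thm}

For $\varepsilon$ small in terms of $n$, the finite generation is known: Huang, Huang, Wang and Zhu \cite{HHWZ}, refining \cite{Y}, show that $M$ fibers over a torus of dimension $b_1(M)$. A fibration alone does not imply vanishing, as the mapping torus in \cite[Example 1]{C} shows. The paper \cite{C} also contains a separate theorem on Ricci curvature, which we do not discuss.

To prove Theorem \ref{eig}, we fix $o\in N$ and consider
$$u(x)=\max_{\gamma\in\Gamma}\big(\|\gamma\|-\varepsilon\,d(x,\gamma\cdot o)^2\big),$$
where the unit ball of $\|\cdot\|$ is the convex hull of the short deck transformations. The curvature bound makes $u$ almost convex. Since $\Gamma$ is abelian, at every point far from $o$ some short deck transformation lowers $u$ by $1/2$. After smoothing, these two facts bound the gradient from below outside a compact set. The downward gradient flow therefore carries every cycle into that set, at a definite rate and with little stretching. This gives both assertions. Integrality then forces the eigenvalues into the closed unit disc for small $\varepsilon$, and Theorem \ref{main} follows.

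The idea of bounding the action of short deck transformations by a gradient flow, and then using the integrality of characteristic polynomials, comes from \cite[Section 3]{KPT}. There the flow is built on a ball from a Gromov-Hausdorff limit, and \cite{FY,Y} are needed to know that the ball carries the topology of the cover. Our contribution is the global function $u$, which removes both steps. Its form is that of a sup-convolution, as in \cite{LL}.

\section{A vanishing criterion for Morse-Novikov cohomology}

In this section $M$ need not be compact. We write $\Gamma$ additively and denote its action by $\gamma\cdot x$. The character $\rho(\gamma)=\exp\int_\gamma\theta$ extends to a homomorphism from the group ring $A=\mathbb R[\Gamma]$ to $\mathbb R$. Let $\mathbb R_\rho$ be the resulting $A$-module.

If $\pi^*\theta=dh$, then $\alpha\mapsto e^h\pi^*\alpha$ identifies $(\Omega^*(M),d_\theta)$ with the complex of forms $\omega$ on $N$ satisfying $\gamma^*\omega=\rho(\gamma)\omega$ for all $\gamma$. So the de Rham theorem with local coefficients \cite[Chapter III]{Br} reads
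\begin{equation}\label{dR}
H^*(M,\theta)\simeq H^*\big(\mathrm{Hom}_A(C,\mathbb R_\rho)\big),
\end{equation}
where $C$ is the real singular chain complex of $N$, a complex of free $A$-modules. The next lemma is a standard observation about abelian covers; compare \cite{DF}.

\begin{lem}\label{alg}
If some $a\in A$ annihilates $H_*(N,\mathbb R)$ and $\rho(a)\neq0$, then $H^*(M,\theta)=0$.
\end{lem}

\begin{proof}
Localization is exact, so $C[a^{-1}]$ is acyclic. It is bounded below and free over $A[a^{-1}]$, hence chain contractible. As $a$ acts invertibly on $\mathbb R_\rho$, we have
$$\mathrm{Hom}_A(C,\mathbb R_\rho)=\mathrm{Hom}_{A[a^{-1}]}(C[a^{-1}],\mathbb R_\rho).$$
Thus the right side of \eqref{dR} is zero.
\end{proof}

\section{An almost convex exhaustion function}

In this section $(M,g)$ and $\varepsilon$ are as in Theorem \ref{eig}, and $N$ has the lifted metric. Fix $o\in N$. For each $x\in N$ choose $\gamma_x\in\Gamma$ with $d(x,\gamma_x\cdot o)\leq1$. The set
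$$S=\{s\in\Gamma: d(o,s\cdot o)\leq3\}$$
is finite and symmetric. As $\Gamma$ is abelian, each $s\in S$ moves $\gamma_x\cdot o$ by at most $3$. Hence
\begin{equation}\label{move}
d(x,s\cdot x)\leq5\qquad(x\in N,\ s\in S).
\end{equation}

Cut a minimal geodesic from $\gamma'\cdot o$ to $\gamma\cdot o$, of length $\ell$, into at most $\ell+1$ pieces of length at most $1$. Replacing each interior division point $y$ by $\gamma_y\cdot o$ expresses $\gamma-\gamma'$ as a sum of at most $\ell+1$ elements of $S$. So $S$ generates $\Gamma$, the formula
$$\|v\|=\min\Big\{\sum_{s\in S}a_s:\ v=\sum_{s\in S}a_ss,\ a_s\in[0,\infty)\Big\}$$
defines a norm on $\Gamma\otimes\mathbb R$, and
\begin{equation}\label{word}
\|\gamma-\gamma_x\|\leq d(x,\gamma\cdot o)+2.
\end{equation}
A norm ball contains finitely many elements of $\Gamma$, so $\|\gamma_x\|\to\infty$ as $x\to\infty$.

Now define
$$u(x)=\max_{\gamma\in\Gamma}\big(\|\gamma\|-\varepsilon\,d(x,\gamma\cdot o)^2\big).$$
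The term $\gamma=\gamma_x$ is at least $\|\gamma_x\|-\varepsilon$. By \eqref{word}, a term with $r=d(x,\gamma\cdot o)>2/\varepsilon$ is at most $\|\gamma_x\|+(r+2)-2r$, which is smaller. So the maximum exists, and every maximizer satisfies
\begin{equation}\label{near}
d(x,\gamma\cdot o)\leq2/\varepsilon.
\end{equation}
In particular $u$ is continuous, and $u(x)\to\infty$ as $x\to\infty$.

\begin{lem}\label{drop}
We have $u(s\cdot x)\leq u(x)+1$ for all $x\in N$ and $s\in S$. For each $x$ outside a compact set, some $s\in S$ satisfies $u(s\cdot x)\leq u(x)-1/2$.
\end{lem}

\begin{proof}
Shifting the index by $s$ gives
\begin{equation}\label{shift}
u(s\cdot x)=\max_{\gamma\in\Gamma}\big(\|\gamma+s\|-\varepsilon\,d(x,\gamma\cdot o)^2\big),
\end{equation}
and the maximizers here again satisfy \eqref{near}. The first claim follows from $\|s\|\leq1$.

Put $L=4(2/\varepsilon+2)$. Outside a compact set we have $\|\gamma_x\|\geq L\cdot\#S$, so some coefficient in an optimal expression of $\gamma_x$ is at least $L$. As $S=-S$, there is $s\in S$ with $\|\gamma_x+Ls\|\leq\|\gamma_x\|-L$. If $\gamma$ satisfies \eqref{near}, then $\|\gamma-\gamma_x\|\leq L/4$ by \eqref{word}, and so
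$$\|\gamma+Ls\|\leq\|\gamma\|-L/2.$$
Convexity of the norm gives $\|\gamma+s\|\leq\|\gamma\|-1/2$. Now apply \eqref{shift}.
\end{proof}

A \emph{lower support function} for $u$ at $x$ is a smooth function $h$ near $x$ with $h\leq u$ and $h(x)=u(x)$. The next lemma is our only use of curvature.

\begin{lem}\label{supp}
At each $x\in N$, the function $u$ has a lower support function $h$ with $\Hess h>-5\varepsilon g$ at $x$.
\end{lem}

\begin{proof}
Let $\gamma$ be a maximizer for $u(x)$, and let $c:[0,1]\to N$ be a minimal geodesic from $\gamma\cdot o$ to $x$. Its length $r$ is at most $2/\varepsilon$. Extend each $v\in T_xN$ to a parallel field $V$ along $c$, and set
$$E(v)=\int_0^1\Big|\frac{d}{dt}\exp_{c(t)}\big(tV(t)\big)\Big|^2dt.$$
Then $E$ is smooth, $E(0)=r^2$, and $E(v)\geq d(\gamma\cdot o,\exp_xv)^2$. By the second variation formula,
$$\frac{d^2}{d\tau^2}\Big|_{\tau=0}E(\tau v)=2\int_0^1\big(|v|^2-t^2\langle R(V,c')c',V\rangle\big)dt
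\leq2\Big(1+\frac{\varepsilon^2r^2}{3}\Big)|v|^2\leq\frac{14}{3}|v|^2.$$
Take $h(\exp_xv)=\|\gamma\|-\varepsilon E(v)$ for small $v$.
\end{proof}

We smooth $u$ by a classical approximation result of Greene and Wu \cite{GW}. For completeness we include a proof, by Richberg's method of regularized maxima \cite{R}.

\begin{lem}\label{smooth}
There is a smooth function $f$ on $N$ with $|f-u|\leq1/8$ and $\Hess f\geq-5\varepsilon g$.
\end{lem}

\begin{proof}
Subtract $d(x,\cdot)^4$ from the function in Lemma \ref{supp}. On a small closed ball $B_x$ about $x$, of radius at most $1$, this gives a lower support function $h_x$ with $\Hess h_x\geq-5\varepsilon g$. For some $\delta_x\in(0,1/16)$ we also have $h_x+2\delta_x<u$ on $\partial B_x$. Choose a locally finite subfamily $B_j$ such that the open sets $\{h_j+\delta_j>u\}\subset B_j$ cover $N$. For any numbers $t_j\in[\delta_j,2\delta_j]$,
$$u(y)<\max_{j:\,y\in B_j}\big(h_j(y)+t_j\big)\leq u(y)+1/8,$$
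and the index $j$ does not attain the maximum near $\partial B_j$.

Let $f(y)$ be the average of this maximum over independent $t_j$ having smooth probability densities supported in $[\delta_j,2\delta_j]$. Locally $f=m(h_{j_1},\dots,h_{j_k})$, where $m$ is a mollification of the maximum function on $\mathbb R^k$. This $m$ is smooth and convex, and its partial derivatives are nonnegative with sum $1$. Hence $\Hess f\geq\sum_l(\partial_lm)\Hess h_{j_l}\geq-5\varepsilon g$.
\end{proof}

\section{Proof of Theorems \ref{eig} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{eig}]
Take $S$ and $f$ from section 3. For $x$ outside a compact set, Lemma \ref{drop} provides $s\in S$ with $f(s\cdot x)\leq f(x)-1/4$. By \eqref{move} and Taylor's formula along a minimal geodesic from $x$ to $s\cdot x$,
$$-\frac14\geq f(s\cdot x)-f(x)\geq-5|\nabla f(x)|-\frac{125}{2}\varepsilon\geq-5|\nabla f(x)|-\frac18.$$
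Thus $|\nabla f|\geq1/40$ outside some compact sublevel set $K=\{f\leq b\}$.

The flow $\varphi_t$ of $-\nabla f$ exists for all $t\geq0$, since the sublevel sets of $f$ are compact. Outside $K$ it decreases $f$ at rate at least $1/1600$, so
\begin{equation}\label{push}
\varphi_{1600T}\big(\{f\leq b+T\}\big)\subset K\qquad(T\geq0).
\end{equation}
For $w=d\varphi_t(v)$ we have $\frac{d}{dt}|w|^2=-2\Hess f(w,w)\leq10\varepsilon|w|^2$, so
\begin{equation}\label{lip}
|d\varphi_t(v)|\leq e^{5\varepsilon t}|v|.
\end{equation}

By \eqref{push}, every cycle is homologous to one in $K$. Since $K$ lies in a finite subcomplex of a triangulation of $N$, the group $H_*(N,\mathbb Z)$ is finitely generated.

Let $s\in S$, and let $z$ be a smooth complex $p$-cycle with $[z]\neq0$ and $s_*[z]=\mu[z]$. By de Rham's theorem there is a closed complex $p$-form $\omega$ on $N$ with $\int_z\omega=1$. By the first part of Lemma \ref{drop}, the cycle $(ks)\cdot z$ lies in $\{f\leq b+k+k_0\}$ for all $k\geq1$, with $k_0\geq0$ independent of $k$. Apply $\varphi_t$ with $t=1600(k+k_0)$ to this cycle. The result is a cycle $z_k$ in $K$ that represents $\mu^k[z]$. Deck transformations are isometries, so \eqref{lip} gives
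$$|\mu|^k=\Big|\int_{z_k}\omega\Big|\leq\max_K|\omega|\cdot\mathrm{vol}(z)\cdot e^{8000p\varepsilon(k+k_0)}.$$
Here $\mathrm{vol}(z)$ is the sum of the $p$-volumes of the simplices of $z$, weighted by the moduli of their coefficients. Take $k$-th roots and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For large $i$, apply Theorem \ref{eig} to $g_i$ with $\varepsilon=i^{-1/2}$, and let $S_i$ be the resulting symmetric generating set. Since $[\theta]\neq0$, the character $\rho:\Gamma\to(0,\infty)$ is nontrivial. So we can choose $s_i\in S_i$ with $\rho(s_i)>1$.

Let $P_i$ be the characteristic polynomial of $s_i$ on $H_*(N,\mathbb Z)/\mathrm{torsion}$. These polynomials are monic with integer coefficients. They have the same degree, because $N$ does not depend on the metric. The roots of $P_i$ have modulus at most $e^{8000n/\sqrt i}$, so the coefficients are uniformly bounded. Hence one polynomial $P$ equals $P_i$ for infinitely many $i$, and all its roots lie in the closed unit disc.

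Fix such an $i$ and put $a=P(s_i)\in\mathbb R[\Gamma]$. By the Cayley-Hamilton theorem, $a$ annihilates $H_*(N,\mathbb R)$. Also $\rho(a)=P(\rho(s_i))\neq0$, since $\rho(s_i)>1$. Lemma \ref{alg} now gives $H^p(M,\theta)=0$ for every $p$.
\end{proof}

\begin{rem}
{\rm Lemma \ref{alg} also gives Chen's auxiliary result \cite[Theorem 1.2]{C}, that the same vanishing holds whenever a finite cover of $M$ is a nilpotent space. Summation over the sheets shows that pullback to a finite cover is injective on $H^*(M,\theta)$ and on $H^1_{dR}(M)$. So we may assume that $M$ is nilpotent. In a fibration of connected spaces with nilpotent base and total space, the fundamental group of the base acts nilpotently on each homology group of the fiber \cite[Chapter II, \S\S4--5]{BK}. Apply this to $N\to M\to K(\Gamma,1)$, and take $a=(s-1)^k\in\mathbb R[\Gamma]$ with $s\in\Gamma$, $\rho(s)\neq1$ and $k$ large.}
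\end{rem}

\end{document}
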